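\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the polyharmonic Dirichlet problem\\ with critical Sobolev exponent:\\
the effect of topology without a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{abstract}
\noindent
Let $\Omega$ be a smooth bounded domain of $\R^n$, $n>2m$, with nontrivial $\Z_2$-homology in some positive degree, and let $p=\frac{n+2m}{n-2m}$. We prove that the equations $(-\Delta)^mu=(u^+)^p$ and $(-\Delta)^mu=|u|^p$ have nontrivial solutions under Dirichlet (clamped) boundary conditions. The same holds for $(-\Delta)^mu=|u|^{p-1}u$ if $u$ is allowed to be vector valued. Nothing is assumed on the size of the holes or on the sign of the Green's function.

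\bigskip
\noindent 2020 Mathematics Subject Classification: 35J40, 35B33, 58E05
\end{abstract}
}

\section{Introduction}

This paper is concerned with the problem
$$
\left\{\begin{array}{ll}
(-\Delta)^m u=(u^+)^p-\theta\,(u^-)^p&\mbox{ in }\ \Omega,\\[2mm]
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0&\mbox{ on }\ \partial\Omega,
\end{array}\right.\leqno (P_\theta)
$$
where $\Omega\subset\R^n$ is a smooth bounded domain, $m\geq1$ is an integer, $n>2m$, $p=\frac{n+2m}{n-2m}$ is the critical exponent, $u^\pm=\max(\pm u,0)$ and $\theta\in\R$. The values $\theta=-1,0,1$ give the nonlinearities $|u|^p$, $(u^+)^p$ and $|u|^{p-1}u$.

For $m=1$, Coron \cite{coron} found a positive solution when $\Omega$ has a small hole, and Bahri and Coron \cite{baco} found one whenever $H_k(\Omega,\Z_2)\neq0$ for some $k\geq1$. Ebobisse and Ould Ahmedou \cite{eo} carried the latter theorem over to $\Delta^2u=(u^+)^p$ under the Navier conditions $u=\Delta u=0$. With those conditions the operator is a product of two second order operators, and the maximum principle is available.

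Under Dirichlet conditions with $m\geq2$ there is no maximum principle, and the Green's function may change sign; see \cite{ggs}. Solutions are known in domains of special shape. Bartsch, Weth and Willem \cite{bww} and Ge, Wei and Zhou \cite{gwz} proved results of Coron's type, and Gazzola, Grunau and Squassina \cite{ggsq} treated certain contractible domains. On closed manifolds, Mazumdar and Ndiaye \cite{mn} recently applied the method of Bahri and Coron to operators of any order, assuming that the Green's function is positive. To our knowledge, no existence theorem for $(P_\theta)$ with $m\geq 2$ was known under a purely topological hypothesis. We prove one here. Below, $\norm{u}^2=\int u(-\Delta)^mu$, and $b$ is the value of this quantity for the standard positive solution in $\R^n$.

\begin{thm}\label{main}
Assume that $H_k(\Omega,\Z_2)\neq0$ for some $k\geq1$. There is an integer $N$, depending only on $\Omega$ and $m$, such that for every
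$$\theta<(N+1)^{-\frac{2m}{n-2m}}$$
the problem $(P_\theta)$ has a solution $u\in H^m_0(\Omega)$ with $0<\norm u^2\leq(N+1)b$. In particular, each of the equations
$$(-\Delta)^mu=(u^+)^p,\qquad (-\Delta)^mu=|u|^p$$
has a nontrivial solution in $H^m_0(\Omega)$.
\end{thm}

If the Green's function of $\Omega$ is positive, the solution of $(P_0)$ is positive. Some hypothesis on $\Omega$ is needed: for $m=2$ and $\theta\leq0$ there is no nontrivial solution in a strictly starshaped domain. Indeed, as in Oswald \cite{oswald}, the identity of Pucci and Serrin \cite{ps} gives $\Delta u=0$ on $\partial\Omega$. Since $\Delta^2u\geq0$ we get $\Delta u\leq0$, and then $\int_\Omega\Delta u=0$ forces $u=0$.

For the odd power we obtain the following result, with the same $N$.

\begin{thm}\label{odd}
Assume that $H_k(\Omega,\Z_2)\neq0$ for some $k\geq1$. There are $d\geq1$ and $u\in H^m_0(\Omega,\R^d)$ with $0<\norm u^2\leq(N+1)b$ such that
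$$(-\Delta)^mu=|u|^{p-1}u\quad\mbox{in }\Omega$$
and
\begin{equation}\label{first}
\int_\Omega|u|^{p-1}\psi^2\leq\norm\psi^2\quad\mbox{for all }\psi\in H^m_0(\Omega).
\end{equation}
\end{thm}

By (\ref{first}), the components of $u$ lie in the first eigenspace of $(-\Delta)^m$ with weight $|u|^{p-1}$. So one can take $d=1$ if that eigenspace is a line. We do not prove that $d=1$ is always possible. The existence of a real valued solution of $(P_1)$, when the Green's function changes sign, remains open.

Both proofs argue by contradiction and follow the topological scheme of \cite{baco}. That scheme uses the maximum principle twice. First, the positivity of the Green's function makes concentrated masses attract each other, so that $N$ of them have energy less than $Nb$ when $N$ is large. We show that, although the Green's function changes sign, its quadratic form dominates that of a nonnegative kernel on nonnegative functions supported in a fixed compact set (Lemma \ref{mean}). This is enough. Second, the invariance of the positive cone keeps sign changing solutions of the limit equations out of Palais--Smale sequences. In Theorem \ref{main} the restriction on $\theta$ does this. In Theorem \ref{odd} it is done by relaxing the problem to a convex set of operators, on which Palais--Smale sequences satisfy (\ref{first}) asymptotically.

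Three other devices have classical origins. The truncation of the kernel comes from potential theory \cite{landkof}. The superposition of masses through their squares is modelled on the convexity argument of \cite{bbl}. The relaxation to operators is the passage to density matrices, as in \cite{lieb2}.

Section 2 sets up the two variational problems and describes their Palais--Smale sequences. Section 3 contains the energy estimates, and Section 4 the proof of the theorems. Two auxiliary lemmas are proved in the Appendix.

\section{Notation and Preliminaries}

We write
$$a:=n-2m,\qquad q:=\frac{p+1}{p}=\frac{2n}{n+2m}\in(1,2),$$
so that $p+1=2n/a$ and $p-1=4m/a$. The norm of $L^r$ is $|\cdot|_r$. For an open set $\Pi\subset\R^n$, let $D(\Pi)$ be the completion of $C_c^\infty(\Pi)$ for $\norm\cdot$, regarded as a subspace of $D(\R^n)$. Let $G_\Pi:L^q(\Pi)\to D(\Pi)$ be the inverse of $(-\Delta)^m$. We put $E:=D(\Omega)=H^m_0(\Omega)$ and $G:=G_\Omega$. The fundamental solution is $\Gamma(x)=c_{n,m}|x|^{-a}>0$.

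Let $S$ be the best constant in the two equivalent inequalities
$$|u|_{p+1}^2\leq S\norm u^2,\qquad \int f\,(\Gamma*f)\leq S|f|_q^2 .$$
Then $|G_\Pi f|_{p+1}\leq S|f|_q$ for every $\Pi$. By Lieb \cite{lieb}, the second inequality is an equality for
$$\varphi(x):=c\,(1+|x|^2)^{-\frac{n+2m}2}.$$
We fix $c$ by $|\varphi|_q=1$, and then $\Gamma*\varphi=S\varphi^{q-1}$. A \emph{standard solution} is a solution of $(-\Delta)^mU=U^p$ in $\R^n$ of the form $U=c'\big(\lambda/(1+\lambda^2|x-\xi|^2)\big)^{a/2}$. It satisfies
$$\norm U^2=\int U^{p+1}=b=S^{-n/2m}.$$

We treat the two theorems together. In each case we define a $C^1$ functional $\Phi$ on a Banach space, and a closed convex subset $X$ of diameter at most $2$.

\medskip\noindent{\bf Case I} (Theorem \ref{main}). Here $X$ is the closed unit ball of $E$, and
$$\Phi(u):=S^{-n/a}\int_\Omega\big((u^+)^{p+1}+\theta(u^-)^{p+1}\big).$$
We put $\rho_u:=u^2$ and $g(t):=(t^+)^p-\theta(t^-)^p$.

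\medskip\noindent{\bf Case II} (Theorem \ref{odd}). The Banach space consists of the self-adjoint trace class operators on $E$, and
$$X:=\{\gamma:\ \gamma\geq0,\ \tr\gamma=1\}.$$
If $\gamma=\sum\alpha_i\,e_i\otimes e_i$ with $(e_i)$ orthonormal, its density is $\rho_\gamma:=\sum\alpha_ie_i^2$. For $w\in L^{n/2m}(\Omega)$, let $T_w$ be the operator on $E$ given by $T_wu:=G(wu)$. It is self-adjoint, with quadratic form $\int wu^2$, and $\norm{T_w}\leq S|w|_{n/2m}$. We have $\int w\rho_\gamma=\tr(T_w\gamma)$. Thus $\gamma\mapsto\rho_\gamma$ is linear, and $|\rho_\gamma|_{n/a}\leq S\tr|\gamma|$. We put
$$\Phi(\gamma):=S^{-n/a}\int_\Omega|\rho_\gamma|^{n/a},\qquad g(t):=|t|^{p-1}t\quad(t\in\R^d).$$

\medskip
In both cases $\Phi\leq1$ on $X$. For $x\in X$ we set
$$J(x):=\Phi(x)^{-a/2m},\qquad \sigma(x):=\sup_{y\in X}\Phi'(x)(y-x),$$
with $J(x):=+\infty$ if $\Phi(x)\leq0$. The sets
$$W^c:=\{x\in X:\ J(x)<c\}$$
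are open in $X$, and they are empty for $c\leq1$.

Let $\mathcal P$ be the set of probability measures on $\overline\Omega$. We give it the distance defined by the dual norm of the Lipschitz functions, which induces weak convergence. For $J(x)<\infty$, let $\mu(x)\in\mathcal P$ have density $\rho_x^{n/a}/\int\rho_x^{n/a}$. The map $\mu$ is uniformly continuous on each $W^c$. We also put
$$Z_j:=\Big\{\frac1j\sum_{i=1}^j\delta_{\xi_i}:\ \xi_1,\dots,\xi_j\in\overline\Omega\Big\}\subset\mathcal P .$$

All homology and cohomology is taken with coefficients in $\Z_2$. By Thom \cite{thom}, the hypothesis on $\Omega$ provides a closed connected smooth $k$-manifold $V$ and a continuous map $\iota:V\to\Omega$ such that $\iota_*[V]\neq0$ in $H_k(\Omega)=H_k(\overline\Omega)$. We set $K:=\iota(V)$, and we let $N$ be the integer associated with $K$ in Proposition \ref{drop}. In this section and in Section 4 we make the following assumption.

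\medskip\noindent
(A)\quad \emph{There is no solution as in Theorem \ref{main}, for some fixed $\theta<(N+1)^{-2m/a}$ (Case I), or no solution as in Theorem \ref{odd} (Case II).}

\begin{pro}\label{ps}
Assume {\rm (A)}. Let $x_\ell\in X$ satisfy $J(x_\ell)\to c<N+1$ and $\sigma(x_\ell)\to0$. Then $c$ is a positive integer $j$, and $\dist(\mu(x_\ell),Z_j)\to0$.
\end{pro}

\begin{pf}
It is enough to prove this along a subsequence.

\smallskip\noindent\emph{Step 1.} We claim that there are $d\geq1$ and $v_\ell\in E^d$ such that
\begin{equation}\label{psv}
\norm{v_\ell}^2\to cb,\qquad \norm{v_\ell-Gg(v_\ell)}\to0,\qquad |v_\ell|^2-cb\,\rho_{x_\ell}\to0\ \mbox{ in }L^{n/a}.
\end{equation}
In Case I we shall have $d=1$. In Case II we shall also have, uniformly in $\psi\in E$,
\begin{equation}\label{stab}
\int|v_\ell|^{p-1}\psi^2\leq(1+o(1))\norm\psi^2 .
\end{equation}

In Case I we have $\sigma(x)=\norm{\Phi'(x)}-\Phi'(x)x$ and $\Phi'(x_\ell)x_\ell=(p+1)\Phi(x_\ell)\to(p+1)c^{-2m/a}$. Hence $\norm{\Phi'(x_\ell)}$ has the same positive limit, and $x_\ell-\nabla\Phi(x_\ell)/\norm{\Phi'(x_\ell)}\to0$. Since $S^{-n/a}=b^{2m/a}$, this gives $\norm{x_\ell}\to1$ and $x_\ell-(cb)^{2m/a}Gg(x_\ell)\to0$. We take $v_\ell:=\sqrt{cb}\,x_\ell$.

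In Case II put $w_\ell:=(cb\,\rho_{x_\ell})^{2m/a}$ and $T_\ell:=T_{w_\ell}\geq0$. Then $\Phi'(x_\ell)\gamma$ is a fixed positive multiple of $\tr(T_\ell\gamma)$, and the supremum of $\tr(T_\ell\gamma)$ over $\gamma\in X$ is $\norm{T_\ell}$. Moreover $\tr(T_\ell x_\ell)=c^{2m/a}\Phi(x_\ell)\to1$. Therefore $\norm{T_\ell}\to1$, and the nonnegative operators $R_\ell:=\norm{T_\ell}-T_\ell$ satisfy $\tr(R_\ell x_\ell)\to0$.

Let $\Lambda_\ell$ be the spectral projection of $T_\ell$ on $[\frac12,\infty)$. The Cwikel--Lieb--Rozenblum inequality for $(-\Delta)^m$, $n>2m$ \cite{cwikel,roz}, bounds its rank by $C_{n,m}\int w_\ell^{n/2m}$. So the rank is at most a fixed integer $d$. From $R_\ell\geq(\norm{T_\ell}-\frac12)(1-\Lambda_\ell)$ we get $\tr((1-\Lambda_\ell)x_\ell)\to0$. By the Cauchy--Schwarz inequality,
$$\tr|x_\ell-\Lambda_\ell x_\ell\Lambda_\ell|\leq2\big(\tr((1-\Lambda_\ell)x_\ell)\big)^{1/2}\to0 .$$
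Write $cb\,\Lambda_\ell x_\ell\Lambda_\ell=\sum_{i=1}^dv^i_\ell\otimes v^i_\ell$ and $v_\ell:=(v^1_\ell,\dots,v^d_\ell)$. The first and third assertions of (\ref{psv}) follow. Hence $|v_\ell|^{p-1}-w_\ell\to0$ in $L^{n/2m}$, which together with $\norm{T_\ell}\to1$ gives (\ref{stab}). Finally,
$$\sum_i(R_\ell v^i_\ell,v^i_\ell)=cb\,\tr(\Lambda_\ell R_\ell\Lambda_\ell x_\ell)\leq cb\,\tr(R_\ell x_\ell)\to0 .$$
So $R_\ell v_\ell^i\to0$, and the second assertion of (\ref{psv}) follows.

\smallskip\noindent\emph{Step 2.} We apply G\'erard's profile decomposition \cite{gerard} to the components of $v_\ell$, identifying equivalent sequences of centres and scales. It gives at most countably many nonzero $U^i\in D(\R^n)^d$, and sequences $\xi^i_\ell\in\R^n$, $\lambda^i_\ell>0$, with the following properties:
\begin{itemize}
\item $U^i$ is the weak limit of $(\lambda^i_\ell)^{-a/2}v_\ell(\xi^i_\ell+\cdot/\lambda^i_\ell)$, and $\sum_i\norm{U^i}^2\leq cb$;
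\item $\lambda^i_\ell/\lambda^{i'}_\ell+\lambda^{i'}_\ell/\lambda^i_\ell+\lambda^i_\ell\lambda^{i'}_\ell|\xi^i_\ell-\xi^{i'}_\ell|^2\to\infty$ for $i\neq i'$;
\item with $U^i_\ell:=(\lambda^i_\ell)^{a/2}U^i(\lambda^i_\ell(\cdot-\xi^i_\ell))$, one has
$\lim_{I\to\infty}\limsup_\ell\big|v_\ell-\sum_{i\leq I}U^i_\ell\big|_{p+1}=0$.
\end{itemize}

The weak limit of $v_\ell$ solves $(-\Delta)^mv=g(v)$ in $\Omega$. In Case II it satisfies (\ref{first}), by (\ref{stab}) and Fatou's lemma. So it vanishes by (A). As $\Omega$ is bounded, it follows that $\lambda^i_\ell\to\infty$ and $\dist(\xi^i_\ell,\Omega)\to0$ for every $i$.

Since $\partial\Omega$ is smooth and $U^i\neq0$, the domains $\lambda^i_\ell(\Omega-\xi^i_\ell)$ converge along a subsequence to a set $\Pi$ which is $\R^n$ or a half-space. The function $U^i$ vanishes outside $\Pi$, so it belongs to $D(\Pi)^d$. We test (\ref{psv}) and (\ref{stab}) with rescalings of functions in $C_c^\infty(\Pi)$. This shows that $(-\Delta)^mU^i=g(U^i)$ in $\Pi$ and, in Case II, that $\int|U^i|^{p-1}\psi^2\leq\norm\psi^2$ on $D(\Pi)$. By Lemma \ref{limit}, $|U^i|$ is a standard solution, and $U^i>0$ in Case I.

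Hence the number $j$ of profiles is finite, and
$$|v_\ell|^{p+1}-\sum_{i=1}^j|U^i_\ell|^{p+1}\to0\quad\mbox{in }L^1 .$$
In Case I we also have $|v_\ell^-|_{p+1}\to0$. Now (\ref{psv}) gives $cb=\lim\int g(v_\ell)\cdot v_\ell=jb$, and the distance from $\mu(x_\ell)$ to $\frac1j\sum_i\delta_{\xi^i}$ tends to $0$, where $\xi^i:=\lim_\ell\xi^i_\ell\in\overline\Omega$.
\end{pf}

For $r>0$ let $O_j(r):=\{x\in W^{N+1}:\ \dist(\mu(x),Z_j)<r\}$. We shall use the following deformation lemma.

\begin{lem}\label{defor}
Assume {\rm (A)}.
\begin{itemize}
\item[(i)] If $1<c<c'<N+1$ and $[c,c']$ contains no integer, then the inclusion $W^c\subset W^{c'}$ is a homotopy equivalence.
\item[(ii)] Let $1\leq j\leq N$ and $r>0$, and put
$$A_j(r):=W^{j-\e}\cup\big(W^{j+\e}\cap O_j(r)\big).$$
For all small $\e>0$, every class in $H_*(A_j(r),W^{j-\e})$ which vanishes in $H_*(W^{j+\e},W^{j-\e})$ already vanishes in $H_*(A_j(2r),W^{j-\e})$.
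\end{itemize}
\end{lem}

\begin{pf}
Let $F\subset X$ be a closed set on which $\sigma>\kappa>0$. For each $x_0\in F$ there is $y_0\in X$ such that $\Phi'(x)(y_0-x)>\kappa$ for $x$ near $x_0$. We glue these constant maps, and the identity map of $X\setminus F$, by a locally Lipschitz partition of unity. This gives a locally Lipschitz map $y:X\to X$ such that $\Phi'(x)(y(x)-x)$ is nonnegative on $X$ and at least $\kappa$ on $F$. By convexity, the equation
$$\eta(t,x)=e^{-t}x+\int_0^te^{s-t}y(\eta(s,x))\,ds$$
defines a global semiflow on $X$. Its speed is at most $2$. The function $\Phi$ is nondecreasing along it, and increases at rate at least $\kappa$ on $F$.

For (i), Proposition \ref{ps} allows us to take $F=\{c\leq J\leq c'\}$. The semiflow preserves both sublevel sets, and after a finite time it maps $W^{c'}$ into $W^c$.

For (ii), the same proposition allows us to take $F=\{|J-j|\leq\frac12\}\setminus O_j(r)$. Choose $\tau>0$ so that $\mu$ moves by less than $r$ along any trajectory in $W^{N+1}$ of duration at most $\tau$. Let $\e<\frac12$ satisfy
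$$(j-\e)^{-2m/a}-(j+\e)^{-2m/a}<\kappa\tau .$$
A trajectory of duration $\tau$ which starts in $W^{j+\e}$ must then enter $W^{j-\e}$ or meet $O_j(r)$. In the second case it lies entirely in $O_j(2r)$. Thus $\eta(\tau,\cdot)$ maps $W^{j+\e}$ into $A_j(2r)$, and $\eta(t,\cdot)$ maps $A_j(r)$ into $A_j(2r)$ for $0\leq t\leq\tau$. So the inclusion of $(A_j(r),W^{j-\e})$ in $(A_j(2r),W^{j-\e})$ is homotopic to a map which factors through $(W^{j+\e},W^{j-\e})$.
\end{pf}

\section{Estimates of the functional near its potential critical points at infinity}

Assumption (A) is not used in this section. Fix $r_0>0$ such that
$$K':=\{x:\ \dist(x,K)\leq r_0\}\subset\Omega .$$
The kernel of $G$ is $\Gamma(x-y)-H(x,y)$. The regular part $H$ is smooth in $\Omega\times\Omega$, and it is bounded on $\Omega\times K'$ by elliptic regularity. We write
$$Q(f):=\int f\,Gf=\norm{Gf}^2 .$$
The next lemma is our substitute for the positivity of the Green's function.

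\begin{lem}\label{mean}
There is $L>0$ such that, with $\Gamma_L:=(\Gamma-L)^+$,
$$Q(f)\geq\iint\Gamma_L(x-y)f(x)f(y)\,dx\,dy$$
for every bounded function $f\geq0$ supported in $K'$.
\end{lem}

\begin{pf}
For a probability measure $\nu$ on $K'$ and $0<L\leq\infty$, put
$$I_L(\nu):=\iint\big(\min(\Gamma(x-y),L)-H(x,y)\big)\,d\nu(x)\,d\nu(y).$$
Since $\Gamma=\Gamma_L+\min(\Gamma,L)$, it suffices to find $L<\infty$ such that $I_L(\nu)>0$ for all $\nu$.

Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K'$. Let $\nu_s$ be a mollification of $\nu$ at a small scale $s$. Then $1=\int\zeta\nu_s=(\zeta,G\nu_s)$, so $Q(\nu_s)\geq\norm\zeta^{-2}$. The Riesz energy $\iint\Gamma\,d\nu\,d\nu$ is a constant multiple of $\int|\hat\nu(y)|^2|y|^{-2m}dy$, so mollification does not increase it. Letting $s\to0$, we obtain
$$I_\infty(\nu)\geq\norm\zeta^{-2}>0 .$$
For finite $L$ the function $I_L$ is weakly continuous, and $I_L$ increases to $I_\infty$ as $L\to\infty$. Hence the sets $\{I_L>0\}$ form an increasing open cover of the compact space of probability measures on $K'$. One of them is the whole space.
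\end{pf}

For $\xi\in K$ and large $\lambda$, let $f_\xi$ be the function equal to $\lambda^{n/q}\varphi(\lambda(x-\xi))$ for $|x-\xi|\leq r_0$ and to $0$ elsewhere. Then
$$|f_\xi|_q\leq1,\qquad\int f_\xi\leq C\lambda^{-a/2},\qquad\int_{B(\xi,1/\lambda)}f_\xi=c_1\lambda^{-a/2},$$
with $c_1>0$. From $\Gamma*\varphi=S\varphi^{q-1}$ we get
$$\int f_\xi\,(\Gamma*f_\xi)\geq S-2S\int_{|x|>\lambda r_0}\varphi^q=S-O(\lambda^{-n}).$$
Since $\Gamma_L\geq\Gamma-L$, there is a constant $C_0$ such that
\begin{equation}\label{self}
\iint\Gamma_L(x-y)f_\xi(x)f_\xi(y)\,dx\,dy\geq S-C_0\lambda^{-a}.
\end{equation}

For a compact metric space $Y$, let $B_j(Y)$ be the set of probability measures on $Y$ supported on at most $j$ points, with the weak topology, and let $B_0(Y):=\emptyset$. For $z=\sum_{i=1}^jt_i\delta_{\xi_i}\in B_j(K)$ we define
$$f_z:=\Big(\sum_{i=1}^jt_if_{\xi_i}^2\Big)^{1/2}=\Big(\int f_\xi^2\,dz(\xi)\Big)^{1/2}.$$
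The map $z\mapsto f_z$ is continuous with values in $L^q$. Since $q<2$,
\begin{equation}\label{norm}
f_z^q\leq\sum_it_i^{q/2}f_{\xi_i}^q,\qquad |f_z|_q^q\leq\sum_it_i^{q/2}\leq j^{1-q/2}.
\end{equation}
The last inequality is strict unless all the $t_i$ equal $1/j$.

For $I\subset\{1,\dots,j\}$ consider the vector $F_I(x):=(\sqrt{t_i}\,f_{\xi_i}(x))_{i\in I}$, and put
$$D_I(x,y):=|F_I(x)|\,|F_I(y)|-F_I(x)\cdot F_I(y)\geq0 .$$
Let $\mathcal I$ be a family of disjoint subsets of $\{1,\dots,j\}$. Completing it to a partition by singletons and using the Cauchy--Schwarz inequality, we find
$$f_z(x)f_z(y)\geq\sum_it_if_{\xi_i}(x)f_{\xi_i}(y)+\sum_{I\in\mathcal I}D_I(x,y).$$
The kernel $\Gamma_L$ is nonnegative, so Lemma \ref{mean} and (\ref{self}) give
\begin{equation}\label{gain}
Q(f_z)\geq S-C_0\lambda^{-a}+\sum_{I\in\mathcal I}\iint\Gamma_L(x-y)D_I(x,y)\,dx\,dy .
\end{equation}
Here $C_0$ does not depend on $j$.

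In particular $Q(f_z)\geq S/2$ for large $\lambda$. We set $u_z:=Gf_z/\norm{Gf_z}$, and we define a continuous map $h_\lambda:B_j(K)\to X$ by
$$h_\lambda(z):=u_z\ \mbox{ in Case I},\qquad h_\lambda(z):=u_z\otimes u_z\ \mbox{ in Case II}.$$
This definition does not depend on $j$. As $H$ is bounded on $\Omega\times K'$, we have $u_z^-\leq C\int f_z=O(\lambda^{-a/2})$. Hence in both cases, uniformly on $B_j(K)$,
\begin{equation}\label{phi}
\Phi(h_\lambda(z))=\big(S^{-1}|u_z^+|_{p+1}^2\big)^{n/a}+O(\lambda^{-n}).
\end{equation}
H\"older's inequality, (\ref{norm}) and (\ref{gain}) give
\begin{equation}\label{chain}
|u_z^+|_{p+1}^2\geq\frac{\big(\int f_zu_z^+\big)^2}{|f_z|_q^2}\geq\frac{Q(f_z)}{|f_z|_q^2}\geq\frac{S-C_0\lambda^{-a}}{\big(\sum_it_i^{q/2}\big)^{2/q}}\geq\frac{S-C_0\lambda^{-a}}{j^{2m/n}} .
\end{equation}

\begin{lem}\label{upper}
Let $j\geq1$ and $r>0$. If $\e>0$ is small enough, then for all large $\lambda$ and all $z=\sum_{i=1}^jt_i\delta_{\xi_i}\in B_j(K)$:
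\begin{itemize}
\item[(i)] $J(h_\lambda(z))<j+\e$;
\item[(ii)] if $J(h_\lambda(z))>j-2\e$, then $\dist\big(\mu(h_\lambda(z)),\frac1j\sum_i\delta_{\xi_i}\big)<r$.
\end{itemize}
\end{lem}

\begin{pf}
Assertion (i) follows from (\ref{phi}) and (\ref{chain}), for every $\e>0$.

For (ii), it is enough to show that the distance tends to $0$ along any sequence with $\lambda\to\infty$ and $J(h_\lambda(z))\to j$. Along such a sequence $|u_z^+|^2_{p+1}\to Sj^{-2m/n}$. So every inequality in (\ref{chain}) is asymptotically an equality. The last one gives $t_i\to1/j$. The third one and (\ref{norm}) then give
$$\frac{f_z^q}{|f_z|_q^q}-\frac1j\sum_if_{\xi_i}^q\to0\quad\mbox{in }L^1 .$$
The first one and the uniform convexity of $L^q$ give
$$\frac{(u_z^+)^{p+1}}{|u_z^+|_{p+1}^{p+1}}-\frac{f_z^q}{|f_z|_q^q}\to0\quad\mbox{in }L^1 .$$
The conclusion follows, because $u_z^-\to0$ uniformly and $f_{\xi_i}^q\,dx-\delta_{\xi_i}\to0$ weakly.
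\end{pf}

For a large number of masses the bound in (i) can be improved.

\begin{pro}\label{drop}
There is an integer $N\geq2$, depending only on $\Omega$, $K$ and $m$, such that for all large $\lambda$
$$\max_{z\in B_N(K)}J(h_\lambda(z))<N .$$
\end{pro}

\begin{pf}
We regard $\Gamma_L$ and $\varphi$ as functions of $|x|$. Choose $d_0>0$ so small that
\begin{equation}\label{d0}
\tfrac1{16}\,c_1^2\,\Gamma_L(2d_0)\geq C_0+1 .
\end{equation}
Divide $K$ into $M$ sets of diameter at most $d_0$, and put $N:=2M$. Choose $R\geq2$ such that $\varphi(R-1)\leq\varphi(1)/(4N)$.

Since $\lambda^{-n}=o(\lambda^{-a})$, by (\ref{phi}) and (\ref{chain}) it suffices to prove, for large $\lambda$ and all $z=\sum_{i=1}^Nt_i\delta_{\xi_i}$, that
\begin{equation}\label{goal}
\frac{Q(f_z)}{|f_z|_q^2}\geq\frac{S+\lambda^{-a}}{N^{2m/n}} .
\end{equation}
We distinguish three cases.

\smallskip\noindent\emph{Some $t_i$ is less than $1/(2N)$.} By (\ref{norm}), $|f_z|_q^q\leq N^{1-q/2}-c$ with $c>0$ independent of $z$ and $\lambda$. Since $Q(f_z)\geq S-C_0\lambda^{-a}$, (\ref{goal}) holds for large $\lambda$.

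\smallskip\noindent\emph{All $t_i\geq1/(2N)$, and $\lambda|\xi_i-\xi_l|\leq R$ for some $i\neq l$.} On $B(\xi_i,1/\lambda)$, the functions $A:=t_if_{\xi_i}^2$ and $B:=t_lf_{\xi_l}^2$ lie between two fixed positive multiples of $\lambda^{2n/q}$. So on this ball
$$A^{q/2}+B^{q/2}-(A+B)^{q/2}\geq c\lambda^n .$$
Again $|f_z|_q^q\leq N^{1-q/2}-c'$ with a fixed $c'>0$, and (\ref{goal}) follows.

\smallskip\noindent\emph{All $t_i\geq1/(2N)$, and $\lambda|\xi_i-\xi_l|>R$ for all $i\neq l$.} We pair off the points $\xi_i$ inside each of the $M$ sets. At most one point is left over in each set. This gives at least $(N-M)/2=N/4$ disjoint pairs $I=\{i,l\}$ with $|\xi_i-\xi_l|\leq d_0$.

Fix such a pair, and let $x\in B(\xi_i,1/\lambda)$, $y\in B(\xi_l,1/\lambda)$. Then $|x-y|\leq2d_0$. By the choice of $R$,
$$f_{\xi_i}(y)\leq\frac{f_{\xi_l}(y)}{4N},\qquad f_{\xi_l}(x)\leq\frac{f_{\xi_i}(x)}{4N}.$$
Therefore
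$$D_I(x,y)\geq\Big(\sqrt{t_it_l}-\frac{t_i+t_l}{4N}\Big)f_{\xi_i}(x)f_{\xi_l}(y)\geq\frac{f_{\xi_i}(x)f_{\xi_l}(y)}{4N}.$$
So each pair contributes at least $c_1^2\,\Gamma_L(2d_0)\lambda^{-a}/(4N)$ to the sum in (\ref{gain}). By (\ref{d0}) we get $Q(f_z)\geq S+\lambda^{-a}$, and (\ref{goal}) follows from (\ref{norm}).
\end{pf}

\section{Proof of Theorems \ref{main} and \ref{odd}}

The argument of this section is that of Bahri and Coron \cite{baco}, adapted to the present setting. Write $B_j:=B_j(V)$, and fix $v_0\in V$. The set $M_j:=B_j\setminus B_{j-1}$ consists of the measures with exactly $j$ atoms. It is a smooth manifold of dimension $j(k+1)-1$, and
$$M_j':=\{z\in M_j:\ v_0\mbox{ is an atom of }z\}$$
is a closed submanifold of codimension $k$. Their fundamental classes define elements $\omega_j$ and $\omega_j'$ of $H_*(B_j,B_{j-1})$; see the Appendix. Define $s_j:M_j\to Z_j$ by
$$s_j\Big(\sum_{i=1}^jt_i\delta_{v_i}\Big):=\frac1j\sum_{i=1}^j\delta_{\iota(v_i)} .$$

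Each $Z_j$ is a compact polyhedron, and hence a neighbourhood retract in $\mathcal P$. Fix $r>0$ such that for every $j\leq N$ there is a retraction $\pi_j$ of $\{\nu\in\mathcal P:\ \dist(\nu,Z_j)<2r\}$ onto $Z_j$.

Assume (A). We fix $\e<1/4$ so small that Lemma \ref{defor} (ii) and Lemma \ref{upper} apply for all $j\leq N$. Then we fix $\lambda$ so large that the conclusions of Lemma \ref{upper} and Proposition \ref{drop} hold. Let
$$h:B_N\to X,\qquad h(z):=h_\lambda(\iota_*z).$$
By Lemma \ref{upper}, $h$ maps the pair $(B_j,B_{j-1})$ into $(A_j(r),W^{j-\e})$.

\begin{pro}\label{nonzero}
Under assumption {\rm (A)}, $h_*\omega_j\neq0$ in $H_*(W^{j+\e},W^{j-\e})$ for $1\leq j\leq N$.
\end{pro}

\begin{pf}
Suppose not, and let $j$ be the smallest index for which this class vanishes. Put $A:=A_j(2r)$. By Lemma \ref{defor} (ii),
\begin{equation}\label{van}
h_*\omega_j=0\quad\mbox{in }H_*(A,W^{j-\e}).
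\end{equation}

The space $A$ is the union of the open sets $W^{j-\e}$ and $\mathcal O:=W^{j+\e}\cap O_j(2r)$. Let $\alpha_j\in H^k(Z_j)$ be the class of Lemma \ref{bary}, and put $\beta:=(\pi_j\circ\mu)^*\alpha_j\in H^k(\mathcal O)$. By excision, $H_*(A,W^{j-\e})=H_*(\mathcal O,\mathcal O\cap W^{j-\e})$. So the cap product with $\beta$ acts on this group.

In the same way, $B_j$ is the union of the open sets
$$B^-:=\{z\in B_j:\ J(h(z))<j-\e\},\qquad B^+:=\{z\in B_j:\ J(h(z))>j-2\e\},$$
and $H^k(B^+)$ acts on $H_*(B_j,B^-)$. By Lemma \ref{upper} (i), $B_{j-1}\subset B^-$ and $B^+\subset M_j$. By Lemma \ref{upper} (ii), $h(B^+)\subset\mathcal O$, and $\mu\circ h$ is within distance $r$ of $s_j$ on $B^+$. Applying $\pi_j$ to the segment between these two maps gives a homotopy from $\pi_j\circ\mu\circ h$ to $s_j$. Thus $h^*\beta=s_j^*\alpha_j$ on $B^+$.

The set $C:=B_j\setminus B^-$ is a compact subset of the manifold $B^+$, and $H_*(B_j,B^-)=H_*(B^+,B^+\setminus C)$. In this group $\omega_j$ is the fundamental class of $B^+$ along $C$, and $\omega_j'$ is that of $M_j'\cap B^+$ along $M_j'\cap C$. By Lemma \ref{bary} (ii), $s_j^*\alpha_j$ is induced by the Thom class of $M_j'$. Hence
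$$h^*\beta\frown\omega_j=\omega_j'\quad\mbox{in }H_*(B_j,B^-).$$
By naturality and (\ref{van}),
\begin{equation}\label{van2}
h_*\omega_j'=\beta\frown h_*\omega_j=0\quad\mbox{in }H_*(A,W^{j-\e}).
\end{equation}

If $j=1$, this is impossible, because $W^{1-\e}=\emptyset$ and $\omega_1'$ is the class of a point. If $j\geq2$, then $h$ maps the triple $(B_j,B_{j-1},B_{j-2})$ into $(A,W^{j-\e},W^{j-1-\e})$. We apply the connecting homomorphism to (\ref{van2}) and use Lemma \ref{bary} (i). This gives
$$h_*\omega_{j-1}=0\quad\mbox{in }H_*(W^{j-\e},W^{j-1-\e}).$$
By Lemma \ref{defor} (i), the inclusion identifies this group with $H_*(W^{j-1+\e},W^{j-1-\e})$. This contradicts the minimality of $j$.
\end{pf}

\noindent{\bf End of the proof of Theorems \ref{main} and \ref{odd}.}
By Proposition \ref{drop}, $h(B_N)\subset W^c$ for some $c\in(N-\e,N)$. So the class $h_*\omega_N\in H_*(W^{N+\e},W^{N-\e})$ comes from $H_*(W^c,W^{N-\e})$. The latter group is zero by Lemma \ref{defor} (i). This contradicts Proposition \ref{nonzero}. Therefore (A) is false in both cases, and the two theorems are proved. \rule{2mm}{2mm}

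\section{Appendix}

We use three known facts about the limit domains.
\begin{itemize}
\item[(a)] If $\Pi$ is $\R^n$ or a half-space, then $G_\Pi$ has a strictly positive kernel. For the half-space this is Boggio's formula \cite{boggio,ggs}.
\item[(b)] Every positive $U\in L^{p+1}(\R^n)$ with $U=\Gamma*U^p$ is a standard solution (Chen, Li and Ou \cite{clo}).
\item[(c)] In a half-space, every bounded nonnegative classical solution of $(-\Delta)^mU=U^p$ with Dirichlet conditions is zero (Reichel and Weth \cite{rw}).
\end{itemize}
Fact (c) applies to nonnegative weak solutions in $D(\Pi)$. Indeed, a Kelvin transform turns such a solution into an $H^m_0$ solution in a ball. That solution is classical up to the boundary by the regularity theorem of Luckhaus \cite{luck} (see also \cite[Chapter 7]{ggs}). Transforming back, we see that $U$ is bounded and classical.

\begin{lem}\label{limit}
Let $\Pi$ be $\R^n$ or a half-space, and let $U\in D(\Pi)^d$ be a nonzero solution of $(-\Delta)^mU=g(U)$. In Case I, assume that $d=1$, $\theta<(N+1)^{-2m/a}$ and $\norm U^2\leq(N+1)b$. In Case II, assume that $\int|U|^{p-1}\psi^2\leq\norm\psi^2$ for all $\psi\in D(\Pi)$. Then $\Pi=\R^n$ and $|U|$ is a standard solution. In Case I, moreover, $U>0$.
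\end{lem}

\begin{pf}
We have $U=G_\Pi g(U)$.

In Case I, (a) gives $U^-\leq\theta^+G_\Pi\big((U^-)^p\big)$. Suppose that $U^-\neq0$. Then $\theta>0$ and $1\leq\theta S|U^-|_{p+1}^{p-1}$. Hence
$$\norm U^2\geq S^{-1}|U^-|_{p+1}^2\geq S^{-1}(\theta S)^{-a/2m}=b\,\theta^{-a/2m}>(N+1)b,$$
which is excluded. So $U\geq0$, and then $U>0$ by (a).

In Case II, put $w:=|U|^{(p-1)/2}$ and $\Sigma:=\{w>0\}$. By hypothesis, multiplication by $w$ has norm at most $1$ from $D(\Pi)$ to $L^2(\Sigma)$. Composing it with its adjoint, we see that $\mathcal T:=wG_\Pi w$ has norm at most $1$ on $L^2(\Sigma)$. Its kernel is strictly positive by (a). If $\mathcal T\psi=\psi$, then
$$|\psi|_2^2=\int\psi\,\mathcal T\psi\leq\int|\psi|\,\mathcal T|\psi|\leq|\psi|_2^2,$$
so $\psi$ does not change sign. If also $\psi\neq0$, then $\psi=\mathcal T\psi$ is nonzero almost everywhere on $\Sigma$. Two such functions cannot be orthogonal, so the fixed space of $\mathcal T$ has dimension at most one.

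For each component $U^i$, the function $wU^i$ belongs to this fixed space. Hence $U=|U|\,e$ for a constant unit vector $e\in\R^d$. It follows that $|U|=G_\Pi(|U|^p)>0$.

In both cases (c) excludes the half-space, and (b) concludes the proof.
\end{pf}

We turn to the spaces of measures. Realize $V$ as a finite simplicial complex in a Euclidean space. A measure with at most $j$ atoms is determined by its moments of order at most $2j$. The moment map therefore identifies $B_j$, $B_{j-1}$ and $M_j'\cup B_{j-1}$ with compact semialgebraic sets, which can be triangulated simultaneously. The same argument, applied to $\overline\Omega$, shows that $Z_j$ is a compact polyhedron.

Consequently $H_*(B_j,B_{j-1})$ is the locally finite homology of $M_j$. The classes $\omega_j$ and $\omega_j'$ are the mod $2$ fundamental classes of $M_j$ and $M_j'$ in this group. The following lemma is a form of the basic identity of \cite{baco}.

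\begin{lem}\label{bary}
\begin{itemize}
\item[(i)] For $j\geq2$, the connecting homomorphism of the triple $(B_j,B_{j-1},B_{j-2})$ maps $\omega_j'$ to $\omega_{j-1}$.
\item[(ii)] For $j\geq1$, there is $\alpha_j\in H^k(Z_j)$ such that $s_j^*\alpha_j$ is the image in $H^k(M_j)$ of the Thom class of $M_j'$.
\end{itemize}
\end{lem}

\begin{pf}
(i) The class $\partial\omega_j'$ has degree $\dim M_{j-1}$. So it is determined by its local coefficient at one point of each component of $M_{j-1}$. Since $k\geq1$, each component contains a measure $z_0$ which does not charge $v_0$. Near $z_0$, the set $M_j'\cup B_{j-1}$ is parametrized by
$$(t,z)\mapsto t\delta_{v_0}+(1-t)z,$$
where $t\geq0$ is small and $z\in M_{j-1}$ is close to $z_0$. It is thus a manifold with boundary $M_{j-1}$ near $z_0$, and the local coefficient is $1$.

(ii) Choose $\alpha\in H^k(\overline\Omega)$ with $\langle\alpha,\iota_*[V]\rangle=1$. Represent it by a map $\chi:\overline\Omega\to K(\Z_2,k)$, where the Eilenberg--MacLane space is realized as a topological abelian group. Let $\alpha_j$ be the class represented by the continuous map
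$$\frac1j\sum_{i=1}^j\delta_{\xi_i}\longmapsto\sum_{i=1}^j\chi(\xi_i).$$
Then $s_j^*\alpha_j$ is represented by $\sum t_i\delta_{v_i}\mapsto\sum\chi(\iota(v_i))$.

Since $V$ is connected, $H^k(V\setminus\{v_0\})=0$. So $\chi\circ\iota$ is homotopic to $0$ on $V\setminus\{v_0\}$. Such a homotopy defines a class in $H^k(V,V\setminus\{v_0\})$ which maps to $\iota^*\alpha\neq0$, and which is therefore the generator. Summing the homotopy over the atoms, we lift $s_j^*\alpha_j$ to a class in $H^k(M_j,M_j\setminus M_j')$.

Through each point of $M_j'$ there is a normal disc on which only the atom near $v_0$ moves. On that disc the other summands are constant, so the lifted class restricts to the generator. This property characterizes the Thom class.
\end{pf}

\end{document}
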